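\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage{indentfirst}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\kd}{\operatorname{Kdim}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\begin{document}
\title{Generic generators of projective coadmissible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z\'abr\'adi's theorem that the projective objects
in the category of coadmissible modules over the distribution algebra of a
compact $p$-adic Lie group are finitely generated. If the group has
dimension $d$ and the module has rank $r$, then a generic tuple of $r+d+2$
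elements generates it. Lagrange interpolation and Baire's theorem take the
place of the stability theorems of algebraic $K$-theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact $p$-adic Lie group. Schneider and Teitelbaum \cite{ST}
wrote its locally analytic distribution algebra $A=D(G,K)$ as a projective
limit of noetherian Banach algebras $A_n$. They introduced the coadmissible
$A$-modules, which are the limits $M=\varprojlim M_n$ of compatible finitely
generated $A_n$-modules. The number of generators of $M_n$ may grow without
bound. Z\'abr\'adi \cite[Thm.~3.10]{Z} showed that a \emph{projective}
object $P$ of this category is nevertheless finitely generated over $A$.
The commutative case goes back to Gruson \cite{G}. For related finiteness
criteria on quasi-Stein spaces see \cite[\S2.6]{KL}.

The proof in \cite{Z} is $K$-theoretic. For uniform $G$ it first obtains
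$K_0(A_n)=\mathbb{Z}$ from Gruson's theorem on graded projective modules,
the lifting of idempotents, and the resolution theorem for Grothendieck
groups. It then uses Stafford's stable range theorem \cite{St} and Bass's
transitivity theorem \cite{B} to show that projective modules of large rank
are free and that elementary matrices act transitively on certain spaces of
surjections. A Mittag-Leffler argument for these spaces completes it.

Our proof keeps two facts from \cite{Z}: for uniform $G$ the Krull
dimensions of the $A_n$ are bounded, and finitely generated projective
$A_n$-modules are stably free. Both are proved in section \ref{s:filt} from
one standard lemma on filtrations and the commutative algebra of polynomial
rings. None of the $K$-theoretic results above is used. The main
simplification is Lemma \ref{l:scalars}: by Lagrange interpolation, any
sufficiently long row becomes unimodular when we subtract suitable
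\emph{scalars} from its entries, and these scalars may be arbitrarily
small. It follows quickly that the generating tuples of $P_n$ of a certain
length, independent of $n$, form a dense open set. Baire's theorem then
gives one tuple in $P$ which generates every $P_n$.

Both proofs need to know that $P_n$ is projective over $A_n$. In \cite{Z}
this is deduced from \cite[Lemma~8.4]{ST} by treating the groups
$\Hom_A(P,M)$ as coadmissible modules. That lemma concerns $M=A$, and for
noncommutative $A$ and general $M$ these groups have no natural $A$-module
structure. We therefore include a direct argument (Proposition
\ref{p:levels}), valid over any Fr\'echet-Stein algebra.

Several ideas are borrowed. Lemma \ref{l:lift} is the usual successive
approximation for complete filtrations; compare \cite[Lemma~1.4]{ST} and
\cite[Lemma~3.2]{Z}. Lowering the Krull dimension one entry at a time is
the pattern of the stable range theorems of \cite{B,St}. Density of
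unimodular rows is the condition defining Rieffel's topological stable rank
\cite{R}, and Lemma \ref{l:cancel} is a version for modules of the row
reduction he uses for matrix algebras. Finding sections in general position
by Baire's theorem is a classical device on complex Stein spaces.

\section{Preliminaries and notation}\label{s:prel}

Let $\mathbb{Q}_p\subseteq K\subseteq\mathbb{C}_p$ be a complete discretely
valued field with residue field $k$. All modules are left modules.

A finitely generated module over a left noetherian $K$-Banach algebra has a
unique Banach topology for which the action is continuous. Module maps are
continuous for these topologies, and surjective ones are open
\cite[Prop.~2.1]{ST}.

Let $A=\varprojlim A_n$ be a Fr\'echet-Stein algebra. Thus the $A_n$ are left
noetherian Banach algebras, $A$ has dense image in each of them, and $A_n$
is flat as a right $A_{n+1}$-module. A \emph{coherent sheaf} is a family of
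finitely generated $A_n$-modules $M_n$ with isomorphisms
$A_n\otimes_{A_{n+1}}M_{n+1}\cong M_n$. The modules $M=\varprojlim M_n$
arising in this way are the \emph{coadmissible} ones. We use the following
basic facts \cite[\S3, Theorem and Cor.~3.1--3.5]{ST}.
\begin{enumerate}
\item[(C1)] The coadmissible modules form an abelian subcategory
$\mathcal{C}_A$ of the category of $A$-modules, containing the finitely
presented ones. We have $M_n=A_n\otimes_AM$, and a sequence in
$\mathcal{C}_A$ is exact if and only if it is exact at every level $n$.
\item[(C2)] In the projective limit topology $M$ is a Fr\'echet space, and
its image in each $M_n$ is dense.
\end{enumerate}

Now let $G$ be a compact locally $\mathbb{Q}_p$-analytic group of dimension
$d$. Fix an open normal uniform subgroup $H$, a minimal ordered system
$h_1,\dots,h_d$ of topological generators of $H$, and coset representatives
$g_i$ for $G/H$. Put $b_i=h_i-1$, and let $\kappa=1$ for odd $p$ and
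$\kappa=2$ for $p=2$. Choose $\rho_n\in p^{\mathbb{Q}}\cap(p^{-1},1)$
increasing to $1$. We write $B=D(H,K)$, and $B_n$ for its completion in the
norm
\[
\Bigl\|\sum_\alpha c_\alpha b_1^{\alpha_1}\cdots b_d^{\alpha_d}\Bigr\|
=\max_\alpha|c_\alpha|\,\rho_n^{\kappa(\alpha_1+\dots+\alpha_d)}.
\]
The nonzero values of this norm lie in a discrete subgroup of
$p^{\mathbb{Q}}$, and the augmentation $B\to K$ extends continuously to
$B_n$. For a space $V$ whose norm takes values in
$p^{\mathbb{Q}}\cup\{0\}$ put
\[
\gr V=\bigoplus_{s\in\mathbb{Q}}
\{v:\|v\|\le p^{-s}\}/\{v:\|v\|<p^{-s}\}.
\]
The \emph{symbol} of $v\ne0$ is its class in degree $-\log_p\|v\|$. The
structure theorems \cite[Thms.~4.5 and 4.10, Thm.~5.1 and its proof]{ST}
give the following.
\begin{enumerate}
\item[(D1)] The norm on $B_n$ is multiplicative, $B_n$ is noetherian, and
$\gr B_n$ is the commutative ring $k[X_0^{\pm1},X_1,\dots,X_d]$. Here $X_0$
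is the symbol of a uniformizer of $K$ and $X_i$ is the symbol of $b_i$ for
$i\geq1$. In particular $X_0,\dots,X_d$ have positive degrees.
\item[(D2)] The algebra $A=D(G,K)=\bigoplus_iBg_i$ is Fr\'echet-Stein with
respect to the algebras $A_n=\bigoplus_iB_ng_i$.
\end{enumerate}

Finally we recall the \emph{Krull dimension} of a module
\cite[Ch.~6]{MR}. One writes $\kd M\le-1$ if $M=0$. For an integer
$\delta\ge0$ one writes $\kd M\le\delta$ if, in every descending chain of
submodules of $M$, all but finitely many successive quotients have
$\kd\le\delta-1$. For a commutative noetherian ring, viewed as a module
over itself, this gives the usual Krull dimension \cite[6.4.8]{MR}.

\section{Projective coadmissible modules}

In the first two subsections we fix $n$ and write $R=B_n$.

\subsection{Filtrations and stable freeness}\label{s:filt}

A \emph{weighted free module} is a module $R^s$ with a norm
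$\|(a_i)\|=\max_iw_i\|a_i\|$, where $w_i\in p^{\mathbb{Q}}$. Let $L$ be a
submodule of such a module, with the induced norm. Any map of degree zero
from a finitely generated graded free $\gr R$-module to $\gr L$ has the
form $\gr\varphi$, where $F$ is weighted free and $\varphi\colon F\to L$ is
$R$-linear with $\|\varphi(x)\|\le\|x\|$. Indeed, it suffices to lift the
images of a homogeneous basis.

\begin{lem}\label{l:lift}
Let $\varphi\colon F\to L$ be as above. If $\gr\varphi$ is surjective, then
$\varphi$ is surjective and $\gr\Ker\varphi=\Ker\gr\varphi$.
\end{lem}
\begin{proof}
For $0\ne y\in L$ there is an $x\in F$ with $\|x\|\le\|y\|$ and
$\|y-\varphi(x)\|<\|y\|$. Repeat this with the remainder. The remainders
tend to zero because the norm is discretely valued. As $F$ is complete,
$y$ has a preimage of norm at most $\|y\|$.

Suppose that the symbol of $x\in F$ lies in $\Ker\gr\varphi$, that is,
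$\|\varphi(x)\|<\|x\|$. Then $\varphi(x)$ has a preimage $x'$ with
$\|x'\|<\|x\|$, and $x-x'\in\Ker\varphi$ has the same symbol as $x$. The
other inclusion is clear.
\end{proof}

\begin{pro}\label{p:ring}
\begin{enumerate}[$(i)$]
\item $\kd R\le d+1$.
\item For every finitely generated projective $R$-module $Q$ there are
integers $s,t\ge0$ with $Q\oplus R^s\cong R^t$.
\end{enumerate}
\end{pro}
\begin{proof}
$(i)$ Let $I\subseteq J$ be left ideals. We claim that
$\kd(\gr J/\gr I)\le\delta$ implies $\kd(J/I)\le\delta$. For $\delta=-1$
choose $\varphi\colon F\to I$ with $\gr\varphi$ surjective. Since
$\gr I=\gr J$, Lemma \ref{l:lift} shows that $\varphi$ maps onto $J$, so
$I=J$. The claim follows by induction on $\delta$, applying $\gr$ to
descending chains between $J$ and $I$. Finally $\kd\gr R=d+1$ by (D1).

$(ii)$ Embed $Q$ in a weighted free module. Then $\gr Q$ has a finite set
of homogeneous generators over $\gr R$. Let $E$ be their span over the
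positively graded polynomial ring $k[X_0,\dots,X_d]$. By Hilbert's syzygy
theorem, $E$ has a finite resolution by finitely generated graded free
modules. Inverting $X_0$ gives such a resolution of $\gr Q$ over $\gr R$.
Lemma \ref{l:lift}, applied to $Q$ and then to the successive kernels,
lifts it to an exact sequence $0\to F_l\to\dots\to F_0\to Q\to0$ with each
$F_i$ free of finite rank. This sequence splits as $Q$ is projective.
Hence $Q\oplus\bigoplus_{i\text{ odd}}F_i\cong\bigoplus_{i\text{ even}}F_i$.
\end{proof}

\subsection{The Krull dimension and generating tuples}

For a finitely generated $R$-module $M$ let $U_m(M)\subseteq M^m$ be the set
of $m$-tuples which generate $M$. This set is open. Indeed, for
$x\in U_m(M)$ the corresponding map $R^m\to M$ is open. So every tuple near
$x$ has the form $(1+\varepsilon)x$ with $\varepsilon$ a small $m\times m$
matrix over $R$, and $1+\varepsilon$ is invertible.

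\begin{lem}\label{l:scalars}
For $m\ge d+2$ the set $U_m(R)$ is dense in $R^m$.
\end{lem}
\begin{proof}
Let $I$ be a left ideal with $\kd(R/I)\le\delta$, where $\delta\ge0$, and
let $a\in R$. For $t\in K$ put $I_t=I+R(a-t)$. We claim that
\begin{equation}\label{e:drop}
\kd(R/I_t)\le\delta-1\quad\text{for all but finitely many }t\in K.
\end{equation}
Suppose that $t_1,t_2,\dots$ are distinct exceptions. Given $l$, choose
$f_1,\dots,f_l\in K[T]$ with $f_i(t_i)=1$ and $f_i(t_j)=0$ for $j\ne i$,
$j\le l$. Since $f_i(a)-f_i(t_j)\in R(a-t_j)$, for any $y_1,\dots,y_l\in R$
we have
\[
\sum_{i=1}^ly_if_i(a)\equiv y_j\pmod{I_{t_j}}\qquad(1\le j\le l).
\]
Thus $R/I\to\bigoplus_{j\le l}R/I_{t_j}$ is surjective for every $l$. The
kernels of these maps form a descending chain in $R/I$ with successive
quotients $R/I_{t_l}$. This contradicts $\kd(R/I)\le\delta$ and proves
\eqref{e:drop}.

Now let $(a_1,\dots,a_m)\in R^m$. By Proposition \ref{p:ring}$(i)$ we may
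start with $I=0$ and $\delta=d+1$, and apply \eqref{e:drop} to
$a_1,\dots,a_{d+2}$ in turn. We obtain arbitrarily small scalars $t_i$ such
that $R(a_1-t_1)+\dots+R(a_{d+2}-t_{d+2})=R$.
\end{proof}

\begin{lem}\label{l:cancel}
Let $M$ be a finitely generated $R$-module and $m\ge d+2$. Then $U_m(M)$ is
dense in $M^m$ if and only if $U=U_{m+1}(M\oplus R)$ is dense in
$(M\oplus R)^{m+1}$.
\end{lem}
\begin{proof}
Write tuples in $M\oplus R$ as $y=(y_0,\dots,y_m)$ with $y_i=(x_i,a_i)$.
Let $W$ be the open set on which $a_0$ is a unit. For $y\in W$ the map
$(x,a)\mapsto x-aa_0^{-1}x_0$ identifies $(M\oplus R)/Ry_0$ with $M$. So
$y$ lies in $U$ if and only if
\[
\pi(y)=(x_i-a_ia_0^{-1}x_0)_{1\le i\le m}
\]
lies in $U_m(M)$. The map $y\mapsto(x_0,a_0,a_1,\dots,a_m,\pi(y))$ is a
homeomorphism from $W$ to $M\times R^\times\times R^m\times M^m$. Therefore
$U_m(M)$ is dense if and only if $W\subseteq\overline{U}$.

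It remains to see that $W\subseteq\overline{U}$ forces $U$ to be dense.
Adding to $y_0$ a fixed $R$-linear combination of $y_1,\dots,y_m$ is a
homeomorphism which preserves $U$. If $(a_1,\dots,a_m)\in U_m(R)$, one such
operation makes $a_0=1$, so $y\in\overline{U}$. These $y$ are dense by
Lemma \ref{l:scalars}.
\end{proof}

\begin{cor}\label{c:dense}
If $Q\oplus R^s\cong R^{r+s}$ with $r,s\ge0$, then $U_{r+d+2}(Q)$ is open
and dense in $Q^{r+d+2}$.
\end{cor}
\begin{proof}
Start with $M=0$ and $m=d+2$. Use Lemma \ref{l:cancel} to add $r+s$ copies
of $R$ and then to remove $s$ copies.
\end{proof}

\subsection{Passage to the limit}

\begin{pro}\label{p:levels}
Let $A=\varprojlim A_n$ be any Fr\'echet-Stein algebra and let $P$ be a
projective object of $\mathcal{C}_A$. Then every $P_n$ is a projective
$A_n$-module.
\end{pro}
\begin{proof}
Fix $n$. We shall write $P$ as a quotient of a coadmissible module which is
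free at level $n$. Choose elements $x_1,x_2,\dots$ of $P$ and integers
$s_n<s_{n+1}<\cdots$ such that $x_1,\dots,x_{s_l}$ generate
$P_l=A_l\otimes_AP$ for each $l\ge n$. Let $F$ be the free $A$-module on
$e_1,e_2,\dots$, and map it to $P$ by $e_i\mapsto x_i$.

Let $l\ge n$ and $s_l<j\le s_{l+1}$, and let $Z$ be the kernel of
$Ae_1\oplus\dots\oplus Ae_j\to P$. By (C1), $Z$ is coadmissible and $Z_l$ is
the module of $A_l$-linear relations among $x_1,\dots,x_j$ in $P_l$. It
contains a relation with last coefficient $1$. The image of $Z$ in $Z_l$ is
dense by (C2), and $A_l^\times$ is open. So there is a $z_j\in Z$ whose last
coefficient becomes a unit in $A_l$, and hence at all lower levels.

Put $N=F/\sum_{j>s_n}Az_j$ and $N_l=A_l\otimes_AN$ for all $l$. If $l\ge n$
and $j>s_l$, then over $A_l$ the relation $z_j$ expresses $e_j$ in terms of
$e_1,\dots,e_{j-1}$. Hence $N_l$ is generated by $e_1,\dots,e_{s_l}$, and so
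$(N_l)_l$ is a coherent sheaf. Moreover $N_n$ is free: by triangularity,
$e_1,\dots,e_{s_n}$ together with all the $z_j$ form a basis of
$A_n\otimes_AF$.

The map $F\to P$ factors through $N$ and induces surjections $N_l\to P_l$.
By (C1), $\varprojlim N_l\to P$ is a surjection in $\mathcal{C}_A$, so it
splits. Thus $P_n$ is a direct summand of $N_n$.
\end{proof}

From now on $A=D(G,K)$, with $A_n$ as in (D2). The next example is needed
only for the last assertion of the theorem. For $G=\mathbb{Z}_p$ there is a
similar one in \cite[\S2]{Z}.

\begin{lem}\label{l:example}
If $d\ge1$, then some coadmissible $A$-module is not finitely generated.
\end{lem}
\begin{proof}
For $j\ge1$ put $u_j=\sum_{i=0}^{p-1}h_1^{ip^{j-1}}$. Let $\Lambda_j$ be the
quotient algebra $K[G/H^{p^j}]$ of $A$, and put $c_j=j\dim_K\Lambda_j$. In
each $A_n$ we have $h_1^{p^j}=(1+b_1)^{p^j}\to1$, so $u_j\to p$ and $u_j$ is
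a unit for large $j$. Hence $M=\prod_j(A/Au_j)^{c_j}$ is coadmissible: it is
the limit of the modules $\prod_j(A_n/A_nu_j)^{c_j}$, each of which has
only finitely many nonzero factors.

The element $h_1$ has order $p^j$ in $G/H^{p^j}$. So in $\Lambda_j$ we have
$h_1^{p^{j-1}}-1\ne0$ and $u_j(h_1^{p^{j-1}}-1)=0$, whence
$\Lambda_ju_j\ne\Lambda_j$. The quotient $(\Lambda_j/\Lambda_ju_j)^{c_j}$ of
$M$ therefore has dimension at least $j\dim_K\Lambda_j$, and needs at least
$j$ generators.
\end{proof}

We can now prove the main result, which is \cite[Thm.~3.10]{Z}.

\begin{thm}\label{t:main}
Let $G$ be a compact locally $\mathbb{Q}_p$-analytic group of dimension $d$.
Every projective object $P$ of $\mathcal{C}_{D(G,K)}$ is a finitely
generated projective $D(G,K)$-module. More precisely,
$r=\dim_K(K\otimes_{D(H,K)}P)$ is finite and $P$ is generated by $r+d+2$
elements. If $d\ge1$, then $\mathcal{C}_{D(G,K)}$ does not have enough
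projectives.
\end{thm}
\begin{proof}
By (D2), $A_n=B_n\otimes_BA$ is free of finite rank over $B_n$. Hence
$P_n=B_n\otimes_BP$, and by Proposition \ref{p:levels} this is a finitely
generated projective $B_n$-module. Its Banach topologies over $A_n$ and
over $B_n$ agree, by uniqueness. Proposition \ref{p:ring}$(ii)$ gives
$P_n\oplus B_n^s\cong B_n^t$ for some $s,t$, and applying $K\otimes_{B_n}-$
shows that $t-s=r$. Put $m=r+d+2$. By Corollary \ref{c:dense}, the set
$U_m(P_n)$ of tuples generating $P_n$ over $B_n$ is open and dense in
$P_n^m$ for every $n$.

Let $V_n\subseteq P^m$ be the preimage of $U_m(P_n)$. These sets are open,
and $V_{n+1}\subseteq V_n$ because $P_n=B_n\otimes_{B_{n+1}}P_{n+1}$. They
are also dense. Indeed, a nonempty open subset of $P^m$ contains the
preimage of a nonempty open set $O\subseteq P_l^m$ for some $l\ge n$. By
(C2) some element of $P^m$ maps into the nonempty open set
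$O\cap U_m(P_l)$, and this element lies in $V_l\subseteq V_n$.

By Baire's theorem in the Fr\'echet space $P^m$, there is a tuple in
$\bigcap_nV_n$. The corresponding map $A^m\to P$ is surjective at every
level, so it is surjective by (C1). It splits because $A^m$ is
coadmissible. Thus $P$ is a finitely generated projective $A$-module.

Finally, the module of Lemma \ref{l:example} is not finitely generated, so
it is not a quotient of any projective object.
\end{proof}

\begin{rems}
\begin{enumerate}
\item The condition $d\ge1$ in the last assertion is implicit in \cite{Z}.
It is necessary, since for finite $G$ the algebra $D(G,K)=K[G]$ is
semisimple.
\item For $G=H$ the number $r$ is the rank of $P$ in the sense of \cite{Z},
where the proof yields $\max(r,d+2)+d+2$ generators. The proof above shows
that $r+d+2$ suffice, and that the generating tuples of this length form a
dense $G_\delta$ subset of $P^{r+d+2}$.
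\end{enumerate}
\end{rems}

\begin{thebibliography}{MR}

\bibitem[B]{B} H.~Bass, $K$-theory and stable algebra,
\emph{Publ.\ Math.\ IH\'ES} \textbf{22} (1964), 5--60.

\bibitem[G]{G} L.~Gruson, Fibr\'es vectoriels sur un polydisque
ultram\'etrique, \emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.}\ (4) \textbf{1}
(1968), 45--89.

\bibitem[KL]{KL} K.~S.~Kedlaya and R.~Liu, Relative $p$-adic Hodge theory,
II: Imperfect period rings, arXiv:1602.06899.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative
Noetherian Rings}, Graduate Studies in Mathematics \textbf{30},
Amer.\ Math.\ Soc., 2001.

\bibitem[R]{R} M.~A.~Rieffel, Dimension and stable rank in the $K$-theory of
$C^*$-algebras, \emph{Proc.\ London Math.\ Soc.}\ (3) \textbf{46} (1983),
301--333.

\bibitem[ST]{ST} P.~Schneider and J.~Teitelbaum, Algebras of $p$-adic
distributions and admissible representations, \emph{Invent.\ Math.}\
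\textbf{153} (2003), 145--196.

\bibitem[St]{St} J.~T.~Stafford, On the stable range of right Noetherian
rings, \emph{Bull.\ London Math.\ Soc.}\ \textbf{13} (1981), 39--41.

\bibitem[Z]{Z} G.~Z\'abr\'adi, Generalized Robba rings (with an appendix by
P.~Schneider), \emph{Israel J.\ Math.}\ \textbf{191} (2012), 817--887;
arXiv:1006.4690.

\end{thebibliography}

\end{document}
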